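# An exact causality equation for the bottom of the conformal window in QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grunberg identified the lower end $N_f^*$ of the conformal window with the loss of causality of the perturbative coupling. Assumptions on the origin of the Landau singularities led him to $\gamma(N_f^*)=1$, where $\gamma$ is the infrared critical exponent. These assumptions are removed here. For any single-valued beta function, causality is shown to imply a positive spectral density. The phase $\pi/\gamma_L$ of the nearest Landau singularity then follows from an explicit formula in the derivatives of $\beta$ at one real coupling, and the exact equation is $\gamma_L(N_f^*)=1$. One has $\gamma_L\ge\sup|\beta'|\ge\gamma$, and $\gamma$ is the minimum of $\gamma_L$ over schemes. No negative ultraviolet fixed point is required. If single-valuedness is dropped and the expansion around the fixed point grows like $(n!)^s$, the sharp causality bound is $\gamma\le1+s/2$. In the $\overline{\rm MS}$ scheme, causality for $3\le N_f\le7$ would require a remainder beyond five loops more than nine times the five-loop term.

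## 1. Introduction

Just below $N_f=16.5$ the QCD coupling flows to a weak infrared (IR) fixed point [1] and is *causal*: it has no Landau singularities on the first sheet of the $k^2$ plane. Grunberg [2,3] proposed that the conformal window ends where this property is lost. He argued that causality is equivalent to $\gamma<1$, with $\gamma$ the slope of the beta function at the fixed point, and estimated $4\le N_f^*\le6$. The argument excludes by assumption all singularities at complex values of the coupling. It also calls for an ultraviolet (UV) fixed point at negative coupling.

Can causality be decided with no information on the singularities of the beta function? I shall show that it can. The reason is that the renormalization group (RG) equation forces a causal coupling to be a one-to-one function of $k^2$, and this fixes the sign of its spectral density. The main outcome is a necessary and sufficient condition for causality, valid for non-rational as well as rational beta functions, which can be tested at any real coupling.

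Section 2 gives the definitions and reviews what is known. Positivity is proved in section 3, and the exact equation for $N_f^*$ is derived in section 4. Section 5 relates it to $\gamma=1$ and disposes of the negative fixed point. Section 6 treats divergent expansions around the fixed point. Section 7 applies the five-loop beta function to the range proposed in [2], and section 8 concludes.

## 2. Known conditions for causality

Put $\alpha=\alpha_s/\pi$, $t=\log(k^2/\Lambda^2)$ and

$$\frac{d\alpha}{dt}=\beta(\alpha),\qquad \beta(\alpha)\sim-\beta_0\alpha^2\quad(\alpha\to0^+),\qquad\beta_0>0. \tag{2.1}$$

I take $\beta$ analytic and negative on an interval $I=(0,\alpha_{IR})$, with $\alpha_{IR}\le\infty$. The loop expansion $-\sum_j\beta_j\alpha^{j+2}$ need not converge, and there need not be a fixed point. If $\beta$ vanishes at $\alpha_{IR}$ with a one-sided slope $\gamma>0$, that slope is the critical exponent.

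Let $|{\rm Im}\,t|<\theta_L$ be the widest strip to which the coupling continues holomorphically from large real $t$. Thus $\theta_L$ is the phase of the nearest Landau singularity, and $\theta_L=0$ if there is a space-like one. Define

$$\gamma_L=\pi/\theta_L. \tag{2.2}$$

The coupling is causal if and only if $\gamma_L\le1$.

I call $\beta$ *single-valued* if it extends to a single-valued analytic function on the $\alpha$ plane minus a closed countable set $E$. This covers all polynomial, Padé and meromorphic beta functions, and allows terms such as $e^{-1/\alpha}$. The points of $E$ may lie anywhere outside $I$.

Earlier results are of three kinds.

i) The two-loop, three-loop and Padé-improved three-loop couplings were analysed in [4,5]. Ref. [5] argued that $\gamma<1$ is always necessary, and noted that it can fail to be sufficient at three loops.

ii) For rational beta functions, Contreras, Cvetič and Orellana [6] gave an algorithm which searches for Landau singularities. It uses the complex zeros and poles of $\beta$ and a set of winding numbers.

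iii) In QED the invariant charge has a positive spectral density by unitarity, which bounds the Gell-Mann–Low function $\psi$ [7]. Krasnikov [8] recently obtained in this way a sequence of necessary conditions, including $|\psi'|\le1$ and $(\psi\psi')'\le1$. There positivity is an input, which unitarity does not supply for a QCD coupling in a general scheme.

## 3. Causality implies positivity

**(A)** *If $\beta$ is single-valued and the coupling is causal, then*

$$\alpha(k^2)=\int_{[0,\infty)}\frac{d\sigma(\mu^2)}{\mu^2+k^2},\qquad d\sigma\ge0. \tag{3.1}$$

Let $S$ be the strip $|{\rm Im}\,t|<\pi$. The proof has three steps.

1) *The coupling meets no singularity of $\beta$.* The set $\alpha^{-1}(E)$ is closed and countable, so its complement in $S$ is connected. Eq. (2.1) holds on that complement by the identity theorem. Suppose $\alpha(t_0)\in E$. A small disc around $t_0$ is mapped onto a neighbourhood of $\alpha(t_0)$, in which $\beta=d\alpha/dt$ is bounded. Closed countable sets are removable for bounded analytic functions. Hence $\beta$ is holomorphic on $\alpha(S)$, and eq. (2.1) holds throughout $S$.

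2) *The coupling is one-to-one on $S$.* Suppose $\alpha(t_1)=\alpha(t_1+T)$ with $T\ne0$. Solutions of eq. (2.1) are unique, so $\alpha(t+T)=\alpha(t)$ near $t_1$, and hence on the whole strip $S\cap(S-T)$. A real $T$ is excluded by asymptotic freedom.

If $T$ is not real, the translates $S+nT$ overlap and cover the plane. So $\alpha$ extends to an entire function of period $T$, which takes the same values and solves the same equation. By uniqueness again, any two points at which it takes equal values differ by a period.

The periods form a discrete group. A non-constant entire function is not doubly periodic, so this group is $T_0\mathbb Z$ for some $T_0$. Therefore

$$\alpha(t)=h(e^{2\pi it/T_0}),$$

with $h$ holomorphic and one-to-one on $\mathbb C\setminus\{0\}$. By the Casorati–Weierstrass and open mapping theorems, $h$ has no essential singularity at $0$ or $\infty$. It is thus rational of degree one: $h(\zeta)=h_0+h_1\zeta^{\pm1}$. This gives $\alpha=h_0+h_1e^{\kappa t}$, which contradicts $\alpha\sim1/(\beta_0t)$.

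3) *The imaginary part has a fixed sign.* Since $\alpha(\bar t)=\overline{\alpha(t)}$, step 2 shows that $\alpha(t)$ is real only for real $t$. So ${\rm Im}\,\alpha$ has a single sign in the upper half of $S$. That sign is negative, because $d\alpha/dt<0$ at large real $t$. On the real axis $\alpha$ is one-to-one, so it decreases to $0$ and is positive.

I now use a classical theorem [9]. A function which is holomorphic in the cut plane, non-negative on the positive axis, and has non-positive imaginary part in the upper half plane, equals a constant plus an integral of the form (3.1). The constant vanishes by asymptotic freedom. This proves (A).

Single-valuedness was used only on the set $\alpha(S)$. So (A) also holds when $\beta$ has cuts, provided the coupling does not cross them.

## 4. An exact equation for the bottom of the conformal window

Let $D=\beta(\alpha)\,d/d\alpha$. For integers $p,q\ge0$ define

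$$W_{pq}(\omega;\alpha)=\prod_{j=0}^{p-1}(j\omega-D)\prod_{j=1}^{q}(j\omega+D)\;\alpha. \tag{4.1}$$

These are polynomials in $\omega$, built from finitely many derivatives of $\beta$ at the point $\alpha$.

**(B)** *Let $\beta$ be single-valued, and fix any $\alpha_0\in I$, however small. The coupling is causal if and only if $W_{pq}(1;\alpha_0)\ge0$ for all $p,q$. More generally,*

$$\boxed{\;\gamma_L=\sup\{\omega>0:\ W_{pq}(\omega;\alpha_0)<0\ \text{for some }p,q\}.\;} \tag{4.2}$$

With the conformal window defined by causality as in [2], its lower boundary therefore solves

$$\gamma_L(N_f^*)=1 \tag{4.3}$$

whenever $\gamma_L$ is continuous in $N_f$. If $\gamma_L$ jumps, as it may when the fixed point disappears, $N_f^*$ is the point where $\gamma_L\le1$ ceases to hold.

Given (A), the proof is the moment argument behind Widder's characterization of Stieltjes functions [10]. Let $\alpha(k_0^2)=\alpha_0$, and put $M_{pq}=W_{pq}(1;\alpha_0)/(p+q)!$ and $m_p=M_{p0}$. Along the flow $D=k^2\,d/dk^2$, so

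$$m_p=\frac{(-k_0^2)^p}{p!}\,\frac{d^p\alpha}{d(k^2)^p}\Big|_{k_0^2}. \tag{4.4}$$

The identity $(p-D)+(q+1+D)=p+q+1$ gives $M_{p,q+1}=M_{pq}-M_{p+1,q}$, and hence

$$M_{pq}=\sum_{j=0}^q(-1)^j\binom qj m_{p+j}. \tag{4.5}$$

1) *Necessity.* In eq. (3.1) put $x=k_0^2/(\mu^2+k_0^2)$ and $d\nu=d\sigma/(\mu^2+k_0^2)$. Then $m_p=\int_0^1x^p\,d\nu$, and so

$$M_{pq}=\int_0^1x^p(1-x)^q\,d\nu\ge0.$$

2) *Sufficiency.* By Hausdorff's theorem [10], if all the differences (4.5) are non-negative then $m_p=\int_0^1x^p\,d\nu$ for a finite positive measure $\nu$. Summing the Taylor series at $k_0^2$ gives

$$\alpha(k^2)=\sum_{p\ge0}m_p\Big(1-\frac{k^2}{k_0^2}\Big)^p=\int_0^1\frac{d\nu(x)}{1-x+x\,k^2/k_0^2}.$$

The right hand side is holomorphic in the whole cut plane.

3) *The phase.* Replacing $\beta$ by $\beta/\omega$ replaces $t$ by $\omega t$. So all the $W_{pq}(\omega;\alpha_0)$ are non-negative exactly when the coupling is holomorphic for $|{\rm Im}\,t|<\pi/\omega$, that is, when $\omega\ge\gamma_L$. This is eq. (4.2).

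**The first conditions.** Direct computation gives

$$W_{21}=-\beta\,(\omega^2-\beta'^2-\beta\beta''),\qquad m_1m_3-m_2^2=\tfrac1{12}\beta^2\,(1-\beta'^2+2\beta\beta'').$$

For a causal coupling the second expression is non-negative, by the Cauchy–Schwarz inequality. Rescaling as in step 3, one obtains at *every* $\alpha\in I$

$$\gamma_L^2\ \ge\ \beta'^2+\max\,(\beta\beta'',\,-2\beta\beta''). \tag{4.6}$$

In particular, by the mean value theorem,

$$\gamma_L\ \ge\ \sup_I|\beta'|\ \ge\ \gamma. \tag{4.7}$$

The condition of [2] is thus the end-point value of a bound which holds along the whole flow. The conditions $|\beta'|\le1$ and $(\beta\beta')'\le1$ have the form of Krasnikov's QED bounds [8]. Here they follow from causality alone, in any single-valued scheme, and they belong to a set of conditions which is also sufficient.

**Limits of causal couplings.** It was postulated in [2] that a limit of causal couplings is causal. This now follows. Suppose single-valued beta functions with causal couplings converge, with all derivatives at a common $\alpha_0\in I$, to a beta function of the type (2.1). The inequalities $W_{pq}\ge0$ pass to the limit, and step 2 applies.

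## 5. The critical exponent and the negative UV fixed point

The coefficients $\beta_0,\beta_1$ and the exponent $\gamma$ are scheme invariant, whereas $\gamma_L$ is not. The next statement shows that eq. (4.7) is the best invariant bound, even when any finite number of higher coefficients is prescribed.

**(C)** *Let $\beta_0>0$, real $\beta_1,\dots,\beta_N$ and $\gamma>0$ be given. There are $n>N$ and $\lambda>0$ such that*

$$\beta=-\alpha^2P(\alpha),\qquad P=P_0-\lambda\alpha^n,\qquad P_0=\sum_{j=0}^N\beta_j\alpha^j \tag{5.1}$$

*has an IR fixed point of exponent $\gamma$, has no other non-zero real fixed point, and has $\gamma_L=\gamma$.*

Together with eq. (4.7), this says that among single-valued beta functions with these data

$$\min\gamma_L=\gamma. \tag{5.2}$$

A causal one exists if and only if $\gamma\le1$. The proof again has three steps.

1) *Choice of parameters.* Choose $\rho>0$ with

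$$\sum_{j=1}^N(j+1)|\beta_j|\rho^j\le\beta_0/2.$$

Choose an odd $n>N$ with $n\ge3$ and $n\ge2\gamma/(\beta_0\rho)$. For $0<a\le\rho$ put $\lambda=P_0(a)/a^n\ge\beta_0/(2a^n)$. Then $P(a)=0$ and

$$\beta'(a)=a\sum_{j=0}^N(n-j)\beta_ja^j\ \ge\ n\beta_0a/2.$$

This slope is continuous in $a$, tends to $0$ with $a$, and is at least $\gamma$ at $a=\rho$. Fix $a$ so that it equals $\gamma$.

For all $r\ge0$ we then have

$$\sum_{j=1}^N(j+1)|\beta_j|r^j<\beta_0+\lambda r^n. \tag{5.3}$$

Indeed the left side is at most $\beta_0/2$ for $r\le\rho$, and at most $\frac12\beta_0(r/\rho)^N\le\lambda r^n$ for $r\ge\rho$.

2) *Zeros.* Since $n$ is odd, eq. (5.3) gives $P(-r)>0$, so there is no negative fixed point.

Put $\phi=\pi/n$. On the rays $\alpha=re^{\pm i\phi}$ one has $\beta_0-\lambda\alpha^n=\beta_0+\lambda r^n>|P_0-\beta_0|$. By Rouché's theorem, $P$ has as many zeros in the wedge $|\arg\alpha|\le\phi$ as $\beta_0-\lambda\alpha^n$, namely one. So $a=\alpha_{IR}$ is the only zero there.

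Using $|\sin(j+1)\phi|\le(j+1)\sin\phi$, eq. (5.3) also gives

$$T(r)\equiv{\rm Im}\big[e^{i\phi}P(re^{i\phi})\big]=\sum_{j=0}^N\beta_jr^j\sin(j+1)\phi+\lambda r^n\sin\phi>0. \tag{5.4}$$

3) *The Landau phase.* Consider $t(\alpha)=\int d\alpha/\beta$ in the half wedge $-\phi<\arg\alpha<0$, normalized to be real on $(0,a)$. Its boundary behaviour is as follows.

- $|t|\to\infty$ as $\alpha\to0$ or $\alpha\to a$.
- ${\rm Im}\,t=\pi/\gamma$ on $(a,\infty)$, because $t\simeq\gamma^{-1}\log(a-\alpha)$ near $a$.
- $t$ has a finite limit as $|\alpha|\to\infty$, with imaginary part $\pi/\gamma$.
- On the ray $\alpha=re^{-i\phi}$, $\ d\,{\rm Im}\,t/dr=-T(r)/(r^2|P|^2)<0$. Hence ${\rm Im}\,t>\pi/\gamma$ there.

Let $\Sigma$ be the strip $0<{\rm Im}\,t<\pi/\gamma$. By this list, the preimage of a compact subset of $\Sigma$ stays away from the boundary of the half wedge and from infinity. So the map $t:t^{-1}(\Sigma)\to\Sigma$ is proper. It has no critical points, and is therefore a covering.

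Since $\Sigma$ is simply connected, the local inverse near the real axis, which is the coupling, extends to all of $\Sigma$. Reflection gives $\theta_L\ge\pi/\gamma$. Eq. (4.7) gives the opposite inequality, which proves (C).

**No negative fixed point is needed.** It was argued in [2,3] that a Landau singularity reached along the negative $\alpha$ axis spoils causality unless $|\beta_0^2/\beta_1|<1$. A negative UV fixed point was therefore required, both in QCD and in supersymmetric QCD. Statement (C) gives counterexamples for all values of $\beta_0>0$ and $\beta_1$.

The simplest is at $\beta_1=0$, that is $N_f\simeq8.05$:

$$\beta=-\beta_0\alpha^2\big(1-\alpha^3/\alpha_{IR}^3\big),\qquad\gamma_L=\gamma=3\beta_0\alpha_{IR}.$$

Eq. (5.3) is trivial here, so steps 2 and 3 apply. The flow along the negative axis reaches $-\infty$ at finite $t$, yet the coupling is causal for $\gamma\le1$. Statement (A) explains why: a causal coupling takes no negative values on the first sheet, so this singularity belongs to another sheet.

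## 6. Divergent expansions around the fixed point

The beta function of a physical effective charge need not be single-valued, or even analytic at the fixed point. I now drop both properties. Put $z=(k^2/\Lambda^2)^\gamma$, and assume only that on the space-like axis

$$\Big|\alpha-\sum_{j<n}c_jz^j\Big|\le CA^n(n!)^s z^n,\qquad 0<z\le1,\quad n\ge1, \tag{6.1}$$

with $c_1\ne0$, $A\ge1$ and $s\ge0$.

If $\beta$ is analytic at $\alpha_{IR}$, then $z$ is an analytic function of $\alpha$ with non-zero derivative there, and eq. (6.1) holds with $s=0$. Ordinary factorial divergence is $s=1$.

**(D)** *If a coupling obeying eq. (6.1) is causal, and bounded in every sector $|\arg k^2|\le\pi-\delta$, then*

$$\gamma\le1+s/2. \tag{6.2}$$

*Conversely, for any $s\ge0$, $\beta_0>0$, $\beta_1$ and $0<\gamma\le1+s/2$, there is a decreasing coupling with these properties and these two loop coefficients.*

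The first part is a uniqueness theorem of Watson–Carleman type. I derive it from Carlson's theorem in the following form [11]: a function holomorphic and of exponential type in a closed half plane, which decays exponentially along the boundary line, vanishes identically.

1) *The bound.* Suppose $\gamma>1+s/2$, and choose $\pi(1+s/2)<\Theta<\Theta'<\pi\gamma$. Put $\tau=\log z=u+iv$ and $F(\tau)=\alpha-c_0$. Then $F$ is bounded for $|v|\le\Theta'$, and $|F|\le{\rm const}\cdot e^u$ on the real axis.

Apply the Phragmén–Lindelöf theorem to $F(\tau)\exp(-\tau-i\tau^2/2\Theta')$ on $0\le v\le\Theta'$, and reflect. This gives $|F|\le{\rm const}\cdot e^{u(1-|v|/\Theta')}$. With $2\epsilon=1-\Theta/\Theta'$, it follows that

$$|F|\le{\rm const}\cdot\min(1,e^{2\epsilon u})\qquad\text{for }|v|\le\Theta.$$

Define the Mellin transform

$$M(w)=\int_{-\infty}^\infty F(\tau)e^{-w\tau}d\tau,\qquad w=x+iy,\quad0<x<1.$$

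Shifting the contour to $v=-\Theta\,{\rm sign}\,y$ gives

$$|M(\epsilon+iy)|\le{\rm const}\cdot e^{-\Theta|y|}. \tag{6.3}$$

Let $R_n$ be the remainder in eq. (6.1). Then $M$ continues to $0<x<n$ as

$$M(w)=\int_0^\infty Fe^{-w\tau}d\tau+\sum_{j=1}^{n-1}\frac{c_j}{j-w}+\int_{-\infty}^0R_ne^{-w\tau}d\tau. \tag{6.4}$$

Take $n=\lfloor x\rfloor+2$. Eq. (6.1) implies $|c_j|\le CA^j(j!)^s$, and one has $|\sin\pi w/(j-w)|\le\pi e^{\pi|y|}$. So for $x\ge\epsilon$

$$|M(w)\sin\pi w|\le{\rm const}\cdot nA^n(n!)^se^{\pi|y|}.$$

The product formula for the Gamma function gives

$$n!\le\Gamma(x+3)\le e^{\pi|y|/2}\,|\Gamma(w+3)|.$$

Hence $H(w)=M(w)\sin(\pi w)\,\Gamma(w+3)^{-s}$ is holomorphic and of exponential type for $x\ge\epsilon$. On the line $x=\epsilon$, eq. (6.3) gives

$$|H|\le{\rm const}\cdot e^{-(\Theta-\pi-s\pi/2)|y|},$$

which decays exponentially. So $H\equiv0$ and $M\equiv0$. But $M$ has a pole at $w=1$, since $c_1\ne0$. This contradiction proves eq. (6.2).

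2) *Sharpness.* Take the coupling of (C) with the given $\beta_0,\beta_1,\gamma$, and write it as $\alpha=g(z)$. The function $g$ is analytic at $z=0$. By (A), applied to $\beta/\gamma$, it has the form (3.1) in the variable $z$. Consequently, for $|\arg z|<\pi$ and for $z\ge0$ respectively,

$$|g(z)|\le\frac{g(|z|)}{\cos(\frac12\arg z)},\qquad |g^{(n)}(z)|\le|g^{(n)}(0)|.$$

Define a new coupling

$$\bar\alpha=\int_0^\infty du\,e^{-u}\,g(zu^s). \tag{6.5}$$

It is decreasing in $z$. Taylor's formula for $g$ gives eq. (6.1), with $c_n=\Gamma(1+ns)\,g^{(n)}(0)/n!$.

To continue eq. (6.5), rotate the contour to $\arg u=-\arg z/(2+s)$. For $|\arg z|<\pi(1+s/2)$ this keeps both $|\arg u|<\pi/2$ and $|\arg(zu^s)|<\pi$. So $\bar\alpha$ is holomorphic in that sector and bounded in every smaller one. Since $\arg z=\gamma\arg k^2$, it is causal for $\gamma\le1+s/2$.

It remains to check the UV behaviour. Eq. (6.5) is an average of $\alpha(t+\ell)$ over $\ell=(s/\gamma)\log u$, with a weight having all moments. We have $|D^n\alpha|\le C_n\alpha^{n+1}$. Also $1/\alpha$ has a bounded $t$ derivative, so $\alpha(t+\ell)\le(1+{\rm const}\,|\ell|)\,\alpha(t)$.

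Taylor's formula in $\ell$ may therefore be integrated term by term, for $\bar\alpha$ and for its $t$ derivative. This gives an asymptotic power series $\bar\alpha=\alpha+O(\alpha^2)$, which is a change of scheme and preserves $\beta_0$ and $\beta_1$. The proof of (D) is complete.

For $1<\gamma<1+s/2$, the coupling (6.5) is bounded on the whole first sheet and asymptotically free in every direction. The bound $\gamma\le1$ is therefore not as general as argued in [5]. With $n!$ growth the threshold is $\gamma=3/2$. Note that eq. (6.5) is a positive average over gluon virtualities of a *non-causal* coupling.

## 7. Landau singularities at finite $N_f$

It was held in [5] that the presence of Landau singularities can be confirmed only non-perturbatively. By (B), a single violated inequality suffices, and it can occur far from any fixed point.

For instance, at $N_f=6$ the five known $\overline{\rm MS}$ terms [12] give

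$$-\beta'(1/4)=0.875+0.305-0.032+0.189+0.002\simeq1.34,$$

whereas eq. (4.7) allows at most $1$.

The following test reaches weaker couplings, has an explicit error tolerance, and does not need single-valuedness. Let $c=\beta_1/\beta_0>0$, which holds for $N_f\le8$, and write

$$-\frac{\beta_0\alpha^2}{\beta(\alpha)}=1-c\alpha+\sum_{j=2}^Ne_j\alpha^j+\eta(\alpha), \tag{7.1}$$

with real $e_j$.

**(E)** *Let $r\in I$, and let $\beta$ continue analytically, without zeros, along the half circle $\alpha=re^{-i\phi}$, $0\le\phi\le\pi$. The coupling is not causal if*

$$L(r)\equiv\frac1r+\sum_{j=2}^N\frac{|e_j|\,r^{j-1}}{j-1}<\pi\beta_0\qquad\text{and}\qquad|\eta|<cr\ \text{ on the half circle.} \tag{7.2}$$

To see this, integrate $dt=d\alpha/\beta$ along the half circle:

$$\beta_0\,{\rm Im}\,t(\phi)=\frac{\sin\phi}{r}+\sum_{j=2}^Ne_jr^{j-1}\frac{\sin(j-1)\phi}{j-1}-\int_0^\phi\Big(c-{\rm Re}\,\frac\eta\alpha\Big)d\phi'.$$

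The last integrand is positive. So ${\rm Im}\,t<\pi$ throughout, and ${\rm Im}\,t<0$ at $\phi=\pi$. On the other hand ${\rm Im}\,t>0$ for small $\phi>0$, because $\beta(r)<0$.

Let $\phi_1\in(0,\pi)$ be the first positive zero of ${\rm Im}\,t$. Up to $\phi_1$ the path $t(\phi)$ lies on the first sheet, so a causal coupling would equal $re^{-i\phi}$ along it. It would then be non-real at the real point $t(\phi_1)$, which is impossible. This proves (E).

The case $N=1$ is a scheme-independent statement. For $N_f\le8$, a causal scheme must have its terms beyond two loops in eq. (7.1) reach the size of the two-loop term on every admissible half circle with $|\alpha_s|>1/\beta_0$.

For $\overline{\rm MS}$, take $N=4$. The $e_j$ follow from the coefficients of [12] through $e_j=-\sum_{i=1}^j(\beta_i/\beta_0)\,e_{j-i}$, with $e_0=1$.

| $N_f$ | $c$ | $e_2$ | $e_3$ | $e_4$ | $r$ | $L(r)$ | $\pi\beta_0$ | tolerance $cr$ | five-loop term $e_4r^4$ |
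|---|---|---|---|---|---|---|---|---|---|
| 3 | 1.778 | −1.31 | −10.7 | 5.6 | 1/5 | 5.49 | 7.07 | 0.356 | 0.009 |
| 4 | 1.540 | −0.68 | −9.3 | 12.3 | 1/5 | 5.35 | 6.54 | 0.308 | 0.020 |
| 5 | 1.261 | 0.12 | −8.1 | 14.6 | 1/5 | 5.22 | 6.02 | 0.252 | 0.023 |
| 6 | 0.929 | 1.15 | −6.9 | 11.7 | 1/5 | 5.40 | 5.50 | 0.186 | 0.019 |
| 7 | 0.526 | 2.58 | −5.0 | 3.0 | 1/4 | 4.82 | 4.97 | 0.132 | 0.012 |

The first condition (7.2) holds in every row. The radii correspond to $|\alpha_s|\simeq0.63$ and $0.79$.

Hence any completion of the five-loop beta function which has $r\in I$, continues along the half circle, and has a remainder $\eta$ at most nine times the five-loop term there, gives a non-causal coupling. This holds whatever its fixed points and its value of $\gamma$. Under that condition the $\overline{\rm MS}$ causality boundary lies above $N_f=7$.

The estimate $4\le N_f^*\le6$ came from the Banks–Zaks series for $\gamma$, which at five loops appears to break down near $N_f=9$ or sooner [13]. The argument above does not use that series.

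## 8. Conclusions

1) For a single-valued beta function, causality is equivalent to a dispersion relation with a positive spectral density. The Landau phase is given exactly by eq. (4.2), and $\gamma_L(N_f^*)=1$ replaces $\gamma(N_f^*)=1$, with no assumption on where the singularities lie.

2) The condition $\gamma=1$ acquires a precise meaning. It is the limit up to which some single-valued scheme is causal, and no finite number of loop coefficients can sharpen it. A given scheme may lose causality earlier.

3) The postulate of [2] on limits of causal couplings holds in the form proved in section 4. The claim that a negative UV fixed point is required does not hold.

4) If the expansion around the fixed point grows like $(n!)^s$, the sharp threshold is $\gamma=1+s/2$.

5) Subject to the stated bound on the remainder, the $\overline{\rm MS}$ coupling is not causal for $3\le N_f\le7$. This excludes $4\le N_f^*\le6$ in that scheme.

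6) These results concern the causality of a one-coupling flow. That its loss coincides with the onset of confinement remains the hypothesis of [2], and I have not determined the location of the actual phase transition. Four-fermion couplings may matter there [14], and are outside this analysis.
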